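\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Pn}{\operatorname{Pn}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Fiber}{\operatorname{Fiber}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\KGW}{\mathbb{GW}}
\newcommand{\KL}{\operatorname{L}^{\langle-\infty\rangle}}
\newcommand{\KK}{\mathbb{K}}
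\newcommand{\p}{\mathrm{p}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bord}{\mathrm{bord}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\un}{\underline}
\newcommand{\xto}{\xrightarrow}

\title{Rigidity of the category of Poincar\'e motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the category $\Mot^{\p}$ of Poincar\'e motives, which receives the universal finitary Karoubi-localizing invariant of Poincar\'e categories. We prove that it is rigid, and hence dualizable, although it is not compactly generated. Rigidity holds over every Poincar\'e base whose objects are dualizable, with no assumption on the prime $2.$ This solves the hermitian counterpart of the problem that Efimov solved for localizing motives.

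It follows that Grothendieck--Witt theory with motivic coefficients accounts for all finitary localizing invariants of Poincar\'e categories with values in spectra, and that $L$-theory accounts for the bordism-invariant ones. We also give a formula for morphisms of Poincar\'e motives, and show that the universal invariant commutes with infinite products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hermitian $K$-theory and $L$-theory are invariants of Poincar\'e categories. These are stable categories with a non-degenerate quadratic functor. They were introduced by Lurie, and their theory was developed by Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle \cite{I,II,IV}. Denote by $\Cat^{\p}$ the category of small idempotent-complete Poincar\'e categories. A functor from $\Cat^{\p}$ to a stable category is a {\it localizing invariant} if it sends Poincar\'e--Karoubi sequences to cofiber sequences. It is {\it finitary} if it preserves filtered colimits. The main examples are the Karoubi--Grothendieck--Witt spectrum $\KGW$ and the universally decorated $L$-theory $\KL$ of surgery theory.

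As for stable categories \cite{BGT}, there is a universal finitary localizing invariant
\begin{equation*}
\cU:\Cat^{\p}\to\Mot^{\p}.
\end{equation*}
Its target is the presentable stable symmetric monoidal category of {\it Poincar\'e motives}. The unit of $\Mot^{\p}$ corepresents $\KGW.$ The universal property alone says very little about the other objects. For example, it does not say whether a motive is zero when its Grothendieck--Witt groups with all coefficients vanish.

For the category $\Mot^{\loc}$ of ordinary localizing motives such questions were answered by Efimov \cite{E}, who proved that $\Mot^{\loc}$ is rigid in the sense of Gaitsgory and Rozenblyum \cite{GR}. His paper does not treat categories with duality. To our knowledge it was open whether $\Mot^{\p}$ is even dualizable. We prove the following.

\begin{theo}\label{th:intro_absolute}
The symmetric monoidal category $\Mot^{\p}$ is rigid. It is not compactly generated.
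\end{theo}

The second assertion is a quick consequence of Ramzi's theorem for $\Mot^{\loc}$ \cite{Ram26}. The first one is a special case of a relative statement. By a {\it rigid Poincar\'e base} we mean a commutative algebra $\cE$ in $\Cat^{\p}$ such that every object of the underlying symmetric monoidal category is dualizable. Examples are the unit of $\Cat^{\p},$ and $\Perf(X)$ with its symmetric Poincar\'e structure for a quasi-compact quasi-separated scheme $X.$ Let $\Mot^{\p}_{\cE}$ be the category of motives of $\cE$-modules in $\Cat^{\p}.$

\begin{theo}\label{th:intro_relative}
For every rigid Poincar\'e base $\cE$ the category $\Mot^{\p}_{\cE}$ is rigid.
\end{theo}

This is Theorem \ref{th:rigidity}. It gives a classification of hermitian invariants. Call a localizing invariant {\it bordism-invariant} if it vanishes on hyperbolic categories. We use the same symbols for $\KGW,$ $\KL$ and for the functors which they induce on motives.

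\begin{cor}\label{cor:intro}
Let $\cE$ be a rigid Poincar\'e base.
\begin{enumerate}[label=(\roman*)]
\item Every finitary localizing invariant of $\cE$-modules with values in spectra has the form $\KGW(M\otimes\cU(-))$ for a unique $M\in\Mot^{\p}_{\cE}.$ If it is bordism-invariant, then it also has the form $\KL(M\otimes\cU(-)).$
\item Let $f$ be a morphism of $\cE$-modules. If $\KGW(f\otimes_{\cE}\cC)$ is an isomorphism for all $\cC,$ then every finitary localizing invariant inverts $f.$ If $\KL(f\otimes_{\cE}\cC)$ is an isomorphism for all $\cC,$ then every bordism-invariant finitary localizing invariant inverts $f.$
\end{enumerate}
\end{cor}

We also express morphisms in $\Mot^{\p}_{\cE}$ as inverse limits of Grothendieck--Witt spectra (Theorem \ref{th:morphisms}). From this we deduce that $\cU$ commutes with infinite products (Corollary \ref{cor:products}).

The strategy of the proof is Efimov's. He resolves an arbitrary category by two {\it nuclear} ones, which are filtered colimits along trace-class functors, and then applies a rigidity criterion of Ramzi \cite{Ram24}. Two things have to be added in the hermitian case.

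First, a witness for a trace-class Poincar\'e functor has to be a Poincar\'e object. We show that this is automatic. If $\cP$ is a compact Poincar\'e category, then for every $\cB$ the functor
\begin{equation*}
\cP^{\vee}\otimes\cB\to\un{\Fun}(\cP,\cB)
\end{equation*}
is fully faithful and induces an isomorphism on quadratic functors (Proposition \ref{prop:theta}). So nuclearity can be checked after forgetting the Poincar\'e structure.

Second, the resolution has to carry a quadratic functor whose left Kan extension is the given one. A duality on the resolution is not enough for this, because the Tate construction does not commute with filtered colimits. We therefore do not try to make Efimov's resolution $N\to\cA$ self-dual. We pull $\Hyp(N)\to\Hyp(\cA)$ back along the unit $\cA\to\Hyp(\cA).$ The underlying category of the pullback is the fiber product of $N$ and its opposite over $\cA,$ and this turns out to be nuclear for every $\cA$ (Proposition \ref{prop:resolution}). The construction is close in spirit to the pairing construction of \cite[Section 7.3]{I}.

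Our bases are small categories. We do not treat a hermitian version of the non-compactly generated bases allowed in \cite{E}.

The paper is organized as follows. Section \ref{sec:prelim} lists the results that we use without proof. Section \ref{sec:compact} deals with compact Poincar\'e categories. In Section \ref{sec:motives} we construct $\Mot^{\p}_{\cE}$ and show that its unit is compact. Section \ref{sec:rigidity} contains the nuclear resolutions and the proof of rigidity. Morphisms and products are the subject of Section \ref{sec:morphisms}, and $L$-theory is the subject of Section \ref{sec:bordism}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

Categories are $\infty$-categories. We write $\Cat^{\perf}$ for the category of small idempotent-complete stable categories, and $\Hom$ for mapping spectra. A sequence in $\Cat^{\perf}$ is {\it exact} if it is a fiber and cofiber sequence. Its second functor is then called a {\it quotient functor}. A functor is {\it continuous} if it preserves colimits. The internal Hom in a symmetric monoidal category of categories is denoted by $\un{\Fun},$ and $\cA^{\vee}$ is the internal Hom from $\cA$ to the unit.

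\subsection{Rigid categories}

A morphism $f:X\to Y$ in a closed symmetric monoidal category is {\it trace-class} if it is the image of a morphism $w:\one\to X^{\vee}\otimes Y$ under $X^{\vee}\otimes Y\to\un{\Hom}(X,Y).$ We call $w$ a {\it witness} for $f.$ Trace-class morphisms remain trace-class after composition with arbitrary morphisms, and symmetric monoidal functors preserve them.

We use two facts about a presentable stable symmetric monoidal category $\cV$ (see \cite{GR,Ram24} and the preliminaries of \cite{E}).
\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} $\cV$ is rigid if and only if its unit is compact and $\cV$ is generated under colimits by colimits of sequences with trace-class transition maps.
\item\label{R2} If $\cV$ is rigid, then it is dualizable, and $X\mapsto\Hom(\one,X\otimes-)$ is an equivalence from $\cV$ to the category of continuous functors $\cV\to\Sp.$
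\end{enumerate}

\begin{lemma}\label{lem:directed}
Let $(X_i)_{i\in I}$ be a directed system in $\cV.$ Suppose that for each $i$ there is $j\geq i$ such that $X_i\to X_j$ is trace-class. Then $\varinjlim X_i$ is a filtered colimit of colimits of sequences with trace-class transition maps.
\end{lemma}

\begin{proof}
Call $J\subset I$ good if it is countable, directed, and satisfies the same hypothesis as $I.$ Every countable subset of $I$ lies in a good one. Hence the good subsets form a directed family with union $I,$ and $\varinjlim_I X_i\cong\varinjlim_J\varinjlim_{i\in J}X_i.$ Each good subset has a cofinal sequence with trace-class transition maps.
\end{proof}

\subsection{Poincar\'e categories}

A Poincar\'e category $\cA$ consists of a stable category $\cA^{\flat}$ and a reduced $2$-excisive functor $Q_{\cA}:(\cA^{\flat})^{\op}\to\Sp$ whose bilinear part is $\Hom(x,Dy)$ for a duality $D.$ The {\it linear part} of $Q_{\cA}$ is the exact functor
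\begin{equation*}
\Lambda_{\cA}(x)=\operatorname{Cone}\bigl(\Hom(x,Dx)_{hC_2}\to Q_{\cA}(x)\bigr).
\end{equation*}
We regard it as an object of $\Ind(\cA^{\flat}).$ A morphism $\cA\to\cB$ is an exact functor $f$ together with a map $Q_{\cA}\to f^*Q_{\cB}$ which makes $f$ preserve the duality. All our Poincar\'e categories are idempotent-complete, and colimits and tensor products are idempotent-completed. The following facts are from \cite[Sections 1 and 4--7]{I} and \cite[Section 1]{II}.

\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} $\Cat^{\p}$ is complete and cocomplete. The functor $(-)^{\flat}:\Cat^{\p}\to\Cat^{\perf}$ has the hyperbolic construction $\Hyp$ as both a left and a right adjoint. We have $\Hyp(M)^{\flat}=M\times M^{\op}$ and $\Lambda_{\Hyp(M)}=0.$ The quadratic functor of a limit is the limit of the restricted quadratic functors. That of a colimit is the colimit of their left Kan extensions.

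\item\label{P2} $\Cat^{\p}$ is closed symmetric monoidal, and $(-)^{\flat}$ preserves tensor products and internal Homs. The unit $\one$ corepresents the space $\Pn$ of Poincar\'e objects, and $\Pn$ preserves filtered colimits. For $n\in\mathbb Z$ the operation $\cA\mapsto\cA^{[n]}=(\cA^{\flat},\Sigma^nQ_{\cA})$ is the tensor product with an invertible object $\one^{[n]}.$

\item\label{P3} A map of quadratic functors is an isomorphism if and only if it is so on the linear and the bilinear parts. Passing to the linear part commutes with colimits, finite limits, restriction and left Kan extension. The assignment $\cA\mapsto(\Ind(\cA^{\flat}),\Lambda_{\cA})$ is symmetric monoidal. In particular, $\Lambda_{\cA\otimes\cB}\cong\Lambda_{\cA}\boxtimes\Lambda_{\cB}.$

\item\label{P4} A sequence $\cK\xto{i}\cB\xto{q}\cA$ is a {\it Poincar\'e--Karoubi sequence}, that is, a fiber and cofiber sequence in $\Cat^{\p},$ if and only if the underlying sequence is exact, $Q_{\cK}\xto{\sim}i^*Q_{\cB}$ and $q_!Q_{\cB}\xto{\sim}Q_{\cA}.$
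\end{enumerate}

If the underlying sequence in \ref{P4} is exact, the two maps are automatically isomorphisms on bilinear parts. So the two conditions are equivalent to
\begin{equation}\label{eq:karoubi}
\Lambda_{\cK}\xto{\sim}i^*\Lambda_{\cB},\qquad \Ind(q)(\Lambda_{\cB})\xto{\sim}\Lambda_{\cA}.
\end{equation}

\subsection{Modules over a rigid Poincar\'e base}

Fix a rigid Poincar\'e base $\cE.$ Let $\Cat^{\p}_{\cE}$ be the category of $\cE$-modules in $\Cat^{\p},$ and $\Cat_{\cE}$ the category of $\cE^{\flat}$-modules in $\Cat^{\perf}.$ Tensor products, internal Homs and duals of modules are always taken over the base. They are computed by bar and cobar constructions, so $(-)^{\flat}:\Cat^{\p}_{\cE}\to\Cat_{\cE}$ preserves them. A sequence of modules is exact, or Poincar\'e--Karoubi, if it is so after forgetting the action. Since $\cE^{\flat}$ is rigid, tensor products in $\Cat_{\cE}$ preserve exact sequences, and adjoints of linear functors are linear.

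The functor $\Hyp$ lifts to a right adjoint of $(-)^{\flat}:\Cat^{\p}_{\cE}\to\Cat_{\cE},$ and
\begin{equation*}
\Hyp(M)^{\flat}=M\times M^c.
\end{equation*}
Here $M^c$ is $M^{\op}$ with the action transported along the monoidal equivalence $D:\cE^{\flat}\simeq(\cE^{\flat})^{\op}.$ The conjugation $M\mapsto M^c$ is a symmetric monoidal autoequivalence of $\Cat_{\cE}.$

By \ref{P3}, $\Lambda_{\cE}$ is a commutative algebra in $\Ind(\cE^{\flat}),$ and $\Lambda_{\cA}$ is a module over it for $\cA\in\Cat^{\p}_{\cE}.$ Applying \ref{P1} and \ref{P3} to the bar construction, we get
\begin{equation}\label{eq:Lambda_tensor}
\Lambda_{\cA\otimes\cB}\cong\Lambda_{\cA}\boxtimes_{\Lambda_{\cE}}\Lambda_{\cB}.
\end{equation}

For an object $a$ of $\cA,$ let $H_{\cA}(a,-):\Ind(\cA^{\flat})\to\Ind(\cE^{\flat})$ be the right adjoint of $-\otimes a.$ It is continuous and linear. Therefore
\begin{equation*}
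\lambda_{\cA}(a)=H_{\cA}(a,\Lambda_{\cA})
\end{equation*}
is a $\Lambda_{\cE}$-module. For $e\in\cE^{\flat}$ we have
\begin{equation}\label{eq:enriched}
\Hom(e,H_{\cA}(a,a'))=\Hom(e\otimes a,a'),\qquad \Hom(e,\lambda_{\cA}(a))=\Lambda_{\cA}(e\otimes a).
\end{equation}
The right adjoint of $-\otimes(a\boxtimes b)$ is the tensor product of the right adjoints for $a$ and for $b.$ Together with \eqref{eq:Lambda_tensor} this gives
\begin{equation}\label{eq:kunneth}
\begin{split}
H_{\cA\otimes\cB}(a\boxtimes b,a'\boxtimes b')&\cong H_{\cA}(a,a')\otimes H_{\cB}(b,b'),\\
\lambda_{\cA\otimes\cB}(a\boxtimes b)&\cong\lambda_{\cA}(a)\otimes_{\Lambda_{\cE}}\lambda_{\cB}(b).
\end{split}
\end{equation}

\subsection{Grothendieck--Witt theory}

Let $\KK$ be non-connective $K$-theory and $K$ its connective cover. We need the following results of \cite{II,IV}; see also \cite{CHN}.

\begin{enumerate}[label=(G\arabic*),ref=(G\arabic*)]
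\item\label{G1} $\KGW:\Cat^{\p}\to\Sp$ is a finitary localizing invariant, and it is initial among the localizing invariants which receive a map from $\Sigma^{\infty}\Pn.$ Equivalently, for every localizing invariant $F:\Cat^{\p}\to\Sp,$ finitary or not, evaluation at the unit class gives $\Hom(\KGW,F)\xto{\sim}F(\one).$
\item\label{G2} There is a cofiber sequence $\KK_{hC_2}\to\KGW\to\KL,$ and $\KL$ vanishes on hyperbolic categories.
\item\label{G3} There is a cofiber sequence $K_{hC_2}\to\GW\to\operatorname{L},$ and $\GW\cong\KGW\times_{\KK^{hC_2}}K^{hC_2}.$
\end{enumerate}

The rigidity theorem uses only \ref{G1}.

\section{Compact Poincar\'e categories}\label{sec:compact}

Let $T$ be the free stable category on one morphism. It is equivalent to $\Fun(\Delta^1,\Sp^{\omega}),$ and it is dualizable in $\Cat^{\perf}.$

\begin{prop}\label{prop:generators}
The category $\Cat^{\p}_{\cE}$ is compactly generated by dualizable objects, namely by the free $\cE$-modules on $\Hyp(T)$ and on $\one^{[n]},$ $n\in\mathbb Z.$ The category $\Cat_{\cE}$ is compactly generated by the free module on $T.$ In both categories the compact objects are closed under tensor products, and $(-)^{\flat}$ preserves compact objects.
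\end{prop}

\begin{proof}
First let $\cE=\one,$ and let $M\in\Cat^{\perf}$ be dualizable. By \ref{P1} and \ref{P2}, for $\cB,\cC\in\Cat^{\p}$ we have
\begin{multline*}
\Map(\cC,\un{\Fun}(\Hyp(M),\cB))\simeq\Map(M,\un{\Fun}(\cC^{\flat},\cB^{\flat}))\\
\simeq\Map(\cC,\Hyp(\un{\Fun}(M,\cB^{\flat}))).
\end{multline*}
So $\un{\Fun}(\Hyp(M),\cB)$ is hyperbolic. It follows that both sides of
\begin{equation*}
\Hyp(M)^{\vee}\otimes\cB\to\un{\Fun}(\Hyp(M),\cB)
\end{equation*}
have zero linear part. The underlying functor is an equivalence, because $M\times M^{\op}$ is dualizable. Hence $\Hyp(M)$ is dualizable. The objects $\one^{[n]}$ are invertible. Since $\one$ is compact, all these objects are compact.

We check that they detect equivalences. Suppose that $f:\cA\to\cB$ induces equivalences on maps out of all of them. The space $\Map(\Hyp(T),\cA)$ is the space of arrows in $\cA^{\flat},$ so $f^{\flat}$ is an equivalence. Thus $f$ is given by a map $Q_{\cA}\to Q_{\cB}$ on a fixed category with duality.

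For each $n,$ the map $\Pn(\cA^{[n]})\to\Pn(\cB^{[n]})$ is an equivalence over the space of objects. The fiber of $\Pn(\cA^{[n]})$ over $z$ is the union of the non-degenerate components of $\Omega^{\infty}\Sigma^nQ_{\cA}(z).$ For $z=x\oplus\Sigma^nDx$ it contains the hyperbolic form. Taking this form as a base point, we see that
\begin{equation*}
\pi_j\Sigma^nQ_{\cA}(z)\to\pi_j\Sigma^nQ_{\cB}(z)
\end{equation*}
is an isomorphism for $j\geq1.$ The same holds for the summand $x$ of $z.$ As $n$ and $x$ are arbitrary, $f$ is an equivalence.

A cocomplete category with a conservative set of compact objects is compactly generated by this set. This proves the first assertion for $\cE=\one,$ and the general case follows by taking free modules. The argument for $\Cat_{\cE}$ uses only the space of arrows.

Compact objects are built from the generators by finite colimits and retracts. Tensoring with a dualizable object preserves compactness, so tensor products of compact objects are compact. Finally, $(-)^{\flat}$ is continuous and takes the generators to dualizable objects, which are compact.
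\end{proof}

\begin{defi}
A morphism $f:\cA\to\cB$ in $\Cat^{\p}_{\cE}$ is an {\rm embedding} if $f^{\flat}$ is fully faithful and $Q_{\cA}\to f^*Q_{\cB}$ is an isomorphism.
\end{defi}

By \ref{P3} and \eqref{eq:enriched}, $f$ is an embedding if and only if the maps
\begin{equation*}
H_{\cA}(a,a')\to H_{\cB}(fa,fa'),\qquad \lambda_{\cA}(a)\to\lambda_{\cB}(fa)
\end{equation*}
are isomorphisms. It suffices to check this for $a,a'$ in a set which generates $\cA^{\flat}$ as a thick subcategory. An essentially surjective embedding is an equivalence.

\begin{lemma}\label{lem:embeddings}
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{emb1} Embeddings are closed under composition, retracts, fiber products, and tensor products with an arbitrary module.
\item\label{emb2} For a diagram $\cA_1\to\cA_0\leftarrow\cA_2$ and a module $\cB,$ the morphism
\begin{equation*}
(\cA_1\times_{\cA_0}\cA_2)\otimes\cB\to(\cA_1\otimes\cB)\times_{\cA_0\otimes\cB}(\cA_2\otimes\cB)
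\end{equation*}
is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{P1}, \ref{P3} and \eqref{eq:enriched}, the functors $H$ and $\lambda$ of a fiber product are the fiber products of the corresponding functors of the three terms. With \eqref{eq:kunneth} this gives \ref{emb1}.

For \ref{emb2} it suffices to consider the generating objects $a\boxtimes b.$ By \eqref{eq:kunneth} we have to show that the functors $-\otimes H_{\cB}(b,b')$ and $-\otimes_{\Lambda_{\cE}}\lambda_{\cB}(b)$ preserve fiber products. They are exact functors between stable categories, so they do.
\end{proof}

The next statement is what allows us to forget the quadratic functors later on.

\begin{prop}\label{prop:theta}
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{theta1} For compact $\cP\in\Cat^{\p}_{\cE}$ and arbitrary $\cB\in\Cat^{\p}_{\cE},$ the canonical morphism
\begin{equation*}
\Theta_{\cP,\cB}:\cP^{\vee}\otimes\cB\to\un{\Fun}(\cP,\cB)
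\end{equation*}
is an embedding.
\item\label{theta2} For compact $M\in\Cat_{\cE}$ and arbitrary $N\in\Cat_{\cE},$ the canonical functor $\Theta_{M,N}:M^{\vee}\otimes N\to\un{\Fun}(M,N)$ is fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the class of all $\cP$ such that $\Theta_{\cP,\cB}$ is an embedding for every $\cB.$ It contains the dualizable objects, including the initial object $0,$ and it is closed under retracts. By Proposition \ref{prop:generators} it remains to show that it is closed under pushouts.

Let $\cP=\cP_1\sqcup_{\cP_0}\cP_2,$ with all $\cP_i$ in the class. Then $\cP^{\vee}=\cP_1^{\vee}\times_{\cP_0^{\vee}}\cP_2^{\vee},$ and $\Theta_{\cP,\cB}$ is the composition
\begin{multline*}
\cP^{\vee}\otimes\cB\to(\cP_1^{\vee}\otimes\cB)\times_{\cP_0^{\vee}\otimes\cB}(\cP_2^{\vee}\otimes\cB)\\
\to\un{\Fun}(\cP_1,\cB)\times_{\un{\Fun}(\cP_0,\cB)}\un{\Fun}(\cP_2,\cB).
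\end{multline*}
Both arrows are embeddings by Lemma \ref{lem:embeddings}. This proves \ref{theta1}. The proof of \ref{theta2} is the same, with the functors $\lambda$ omitted.
\end{proof}

\section{The category of Poincar\'e motives}\label{sec:motives}

\begin{lemma}\label{lem:flat}
Tensor products in $\Cat^{\p}_{\cE}$ preserve Poincar\'e--Karoubi sequences.
\end{lemma}

\begin{proof}
The underlying sequence stays exact. The first condition of \eqref{eq:karoubi} is preserved by Lemma \ref{lem:embeddings}, and the second one by \eqref{eq:Lambda_tensor}.
\end{proof}

Let $\cV_{\cE}$ be the category of presheaves of spectra on the compact objects of $\Cat^{\p}_{\cE},$ with the Day convolution. By Proposition \ref{prop:generators} the functor
\begin{equation*}
y:\Cat^{\p}_{\cE}\to\cV_{\cE},\qquad y(\cA)=\Sigma^{\infty}_+\Map(-,\cA),
\end{equation*}
is symmetric monoidal. It is the universal functor to a presentable stable category which preserves filtered colimits.

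We define $L:\cV_{\cE}\to\Mot^{\p}_{\cE}$ to be the localization which kills $y(0)$ and turns the images of Poincar\'e--Karoubi sequences into cofiber sequences. These sequences form an accessible category which is closed under filtered colimits, so a set of them suffices and the localization exists. It is symmetric monoidal by Lemma \ref{lem:flat}. Thus
\begin{equation*}
\cU=L\circ y:\Cat^{\p}_{\cE}\to\Mot^{\p}_{\cE}
\end{equation*}
is symmetric monoidal, and it is the universal finitary localizing invariant. The objects $\cU(\cA)$ generate $\Mot^{\p}_{\cE}$ as a localizing subcategory.

The following is a formal consequence of \ref{G1}. Its analogue for $K$-theory is the main result of \cite{BGT}.

\begin{prop}\label{prop:unit}
The unit of $\Mot^{\p}_{\cE}$ is compact, and
\begin{equation*}
\Hom(\cU(\cE),\cU(\cA))\cong\KGW(\cA),\qquad\cA\in\Cat^{\p}_{\cE}.
\end{equation*}
\end{prop}

\begin{proof}
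First let $\cE=\one.$ Put $h=\Hom(\cU(\one),-),$ and let $\Gamma:\Mot^{\p}\to\Sp$ be the continuous functor with $\Gamma\circ\cU=\KGW.$ The unit class of $\KGW(\one)$ gives a map $\alpha:h\to\Gamma.$

The functor $h\circ\cU$ is a localizing invariant. By \ref{G1} the identity of $\cU(\one)$ gives a map $\KGW\to h\circ\cU.$ Since $\Gamma\circ L$ is continuous, a map from it to any exact functor is the same as a map between the restrictions to the representable presheaves. We obtain $\Gamma\circ L\to h\circ L.$ As $L$ is a localization, this descends to $\beta:\Gamma\to h.$

We have $\beta\alpha=\id$ by the Yoneda lemma. The endomorphism $\alpha\beta$ of the continuous functor $\Gamma$ is determined by its restriction along $\cU,$ which fixes the unit class. So $\alpha\beta=\id$ by \ref{G1}. Hence $h\cong\Gamma$ is continuous.

For general $\cE,$ extension and restriction of scalars along $\one\to\cE$ preserve filtered colimits and Poincar\'e--Karoubi sequences. They induce an adjoint pair of continuous functors between $\Mot^{\p}$ and $\Mot^{\p}_{\cE}.$ The assertion follows by adjunction.
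\end{proof}

\section{Nuclear categories and rigidity}\label{sec:rigidity}

\subsection{Nuclear modules}

The following is a version for small categories of Efimov's notion of a nuclear module \cite{E}. It involves no Poincar\'e structure.

\begin{defi}
A module $N\in\Cat_{\cE}$ is {\rm nuclear} if $\Theta_{M,N}$ is an equivalence for every compact $M\in\Cat_{\cE}.$ A module $\cB\in\Cat^{\p}_{\cE}$ is {\rm nuclear} if $\cB^{\flat}$ is.
\end{defi}

By Proposition \ref{prop:theta}, $M^{\vee}\otimes N$ is always a thick subcategory of $\un{\Fun}(M,N).$ So nuclearity means that every linear functor $M\to N$ belongs to this subcategory.

The stability under submodules and decompositions in the next lemma follows the pattern of \cite{E}. The last assertion is the one needed for dualities.

\begin{lemma}\label{lem:closure}
The class of nuclear modules in $\Cat_{\cE}$ contains $\cE^{\flat}.$ It is closed under conjugation, filtered colimits, finite semi-orthogonal decompositions and full submodules. If $N_1,N_2$ are nuclear, then $N_1\times_AN_2$ is nuclear for any linear functors $N_1\to A\leftarrow N_2,$ with no condition on $A.$
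\end{lemma}

\begin{proof}
The assertions about $\cE^{\flat}$ and conjugation are clear. Let $M$ be compact. Since compact objects are closed under tensor products, $\un{\Fun}(M,-)$ preserves filtered colimits. So does $M^{\vee}\otimes-,$ and this settles the case of filtered colimits.

If $N=\langle N_1,N_2\rangle,$ then a functor $M\to N$ is an extension of linear functors which land in $N_1$ and in $N_2.$ If $N_1$ and $N_2$ are nuclear, these two functors lie in $M^{\vee}\otimes N.$ Hence so does their extension.

Next, let $N$ be nuclear, let $N'\subset N$ be a full submodule, and let $f:M\to N'$ be a linear functor. As a functor to $N,$ it is an object $w\in M^{\vee}\otimes N.$ The image of $w$ in $\un{\Fun}(M,N/N')$ is zero. Since $\Theta_{M,N/N'}$ is fully faithful, the image of $w$ in $M^{\vee}\otimes(N/N')$ is zero too. The sequence
\begin{equation*}
M^{\vee}\otimes N'\to M^{\vee}\otimes N\to M^{\vee}\otimes(N/N')
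\end{equation*}
is exact, so $w\in M^{\vee}\otimes N'.$

Finally, denote the two given functors by $p_j:N_j\to A.$ The fiber product is a full submodule of the category of triples $(x_1,x_2,p_1x_1\to p_2x_2).$ The latter has a semi-orthogonal decomposition with components $N_1$ and $N_2,$ so it is nuclear.
\end{proof}

\begin{prop}\label{prop:trace_class}
Let $\cB\in\Cat^{\p}_{\cE}$ be nuclear, and write $\cB=\varinjlim_{i\in I}\cP_i$ with $I$ directed and all $\cP_i$ compact. Then for each $i$ there is $j\geq i$ such that $\cP_i\to\cP_j$ is trace-class in $\Cat^{\p}_{\cE}.$
\end{prop}

\begin{proof}
By Proposition \ref{prop:theta}, $\Theta_{\cP_i,\cB}$ is an embedding. Its underlying functor is $\Theta_{\cP_i^{\flat},\cB^{\flat}},$ which is an equivalence because $\cP_i^{\flat}$ is compact. Hence $\Theta_{\cP_i,\cB}$ is an equivalence, and $\cP_i\to\cB$ has a witness $\cE\to\cP_i^{\vee}\otimes\cB.$

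The unit $\cE$ is compact, so this witness factors through $\cP_i^{\vee}\otimes\cP_k$ for some $k\geq i.$ We get a trace-class morphism $\cP_i\to\cP_k$ which agrees with the transition morphism after composing with $\cP_k\to\cB.$ Since $\cP_i$ is compact, the two already agree in $\cP_j$ for some $j\geq k.$
\end{proof}

\subsection{Resolutions}

We use the following construction of Efimov (\cite{E}, the last proposition of the subsection on nuclear left modules). Let $A\in\Cat_{\cE},$ and let $S$ be a set of generators of $A.$ There is a quotient functor $p:N\to A$ in $\Cat_{\cE}$ such that $N$ is generated as a module by objects $h_{a,n},$ for $a\in S$ and $n\in\mathbb N,$ with $p(h_{a,n})=a$ and
\begin{equation*}
H_N(h_{a,n},h_{b,m})=
\begin{cases}
H_A(a,b)&\text{if }n<m,\\
1_{\cE}&\text{if }(a,n)=(b,m),\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
Any finite set of these objects generates a submodule with a semi-orthogonal decomposition into copies of $\cE^{\flat}.$ By Lemma \ref{lem:closure}, both $N$ and the kernel of $p$ are nuclear.

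\begin{lemma}\label{lem:fiber_product}
Let $p_j:N_j\to A,$ $j=1,2,$ be quotient functors with kernels $K_j.$ Then
\begin{equation*}
K_1\times K_2\to N_1\times_AN_2\xto{q}A
\end{equation*}
is an exact sequence.
\end{lemma}

\begin{proof}
Put $W=N_1\times_AN_2$ and $K'=K_1\times K_2.$ Clearly $K'$ is the kernel of $q.$ Take objects $x=(x_1,x_2)$ and $z=(z_1,z_2)$ of $W.$ For $k=(k_1,k_2)\in K'$ we have
\begin{equation*}
\Hom_W(k,z)=\bigoplus_j\Hom(k_j,z_j),\qquad\Hom_W(x,k)=\bigoplus_j\Hom(x_j,k_j).
\end{equation*}
Let $\kappa_j\to z_j$ be the universal map from an object of $\Ind(K_j).$ The first formula shows that $\kappa=(\kappa_1,\kappa_2)\to z$ is the universal map from an object of $\Ind(K').$ Since each $p_j$ is a quotient functor, the second formula gives
\begin{align*}
\Hom(x,\kappa)&\cong\bigoplus_j\Fiber\bigl(\Hom(x_j,z_j)\to\Hom_A(qx,qz)\bigr)\\
&\cong\Fiber\bigl(\Hom_W(x,z)\to\Hom_A(qx,qz)\bigr).
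\end{align*}
The mapping spectrum from $x$ to $z$ in $W/K'$ is the cone of $\Hom(x,\kappa)\to\Hom_W(x,z).$ Hence $W/K'\to A$ is fully faithful.

For $a\in A$ the object $a\oplus\Sigma a$ lifts to both $N_1$ and $N_2,$ by Thomason's cofinality theorem. So it lifts to $W,$ and $q$ is a quotient functor.
\end{proof}

\begin{prop}\label{prop:resolution}
For every $\cA\in\Cat^{\p}_{\cE}$ there is a Poincar\'e--Karoubi sequence
\begin{equation*}
\cK\to\cB\xto{q}\cA
\end{equation*}
in $\Cat^{\p}_{\cE}$ with $\cK$ and $\cB$ nuclear. Moreover, $\cK$ can be chosen hyperbolic.
\end{prop}

\begin{proof}
Let $p:N\to\cA^{\flat}$ be Efimov's resolution, with kernel $K_0.$ Using the unit $\cA\to\Hyp(\cA^{\flat}),$ put
\begin{equation*}
\cB=\cA\times_{\Hyp(\cA^{\flat})}\Hyp(N),
\end{equation*}
and let $q$ be the first projection. Since $\Hyp$ is a right adjoint, the fiber of $q$ is $\cK=\Hyp(K_0).$

The underlying functor of the unit is $a\mapsto(a,Da).$ Therefore
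\begin{equation*}
\cB^{\flat}\simeq N\times_{\cA^{\flat}}N^c,\qquad\cK^{\flat}\simeq K_0\times K_0^c,
\end{equation*}
where $N^c\to\cA^{\flat}$ is the quotient functor $D\circ p^{\op}.$ Both categories are nuclear by Lemma \ref{lem:closure}. The sequence $\cK^{\flat}\to\cB^{\flat}\to\cA^{\flat}$ is exact by Lemma \ref{lem:fiber_product}.

It remains to check \eqref{eq:karoubi}. The linear part of a fiber product is the fiber product of the restricted linear parts, and hyperbolic categories have zero linear part. Hence
\begin{equation*}
\Lambda_{\cB}\xto{\sim}q^*\Lambda_{\cA}.
\end{equation*}
This functor vanishes on $\cK,$ and so does $\Lambda_{\cK}.$ That is the first condition. The second one asks that the counit $\Ind(q)(q^*\Lambda_{\cA})\to\Lambda_{\cA}$ be an isomorphism. This holds because $q$ is a quotient functor, so that $q^*:\Ind(\cA^{\flat})\to\Ind(\cB^{\flat})$ is fully faithful.
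\end{proof}

\subsection{The rigidity theorem}

\begin{theo}\label{th:rigidity}
For every rigid Poincar\'e base $\cE$ the category $\Mot^{\p}_{\cE}$ is rigid. It is generated, as a localizing subcategory, by the motives of nuclear modules.
\end{theo}

\begin{proof}
By Proposition \ref{prop:resolution}, every generator $\cU(\cA)$ is the cone of a map between motives of nuclear modules. This proves the second assertion.

Let $\cB=\varinjlim\cP_i$ be nuclear, as in Proposition \ref{prop:trace_class}. The functor $\cU$ is symmetric monoidal and finitary, so $\cU(\cB)=\varinjlim\cU(\cP_i)$ satisfies the hypothesis of Lemma \ref{lem:directed}. Shifts of trace-class maps are trace-class. Hence $\Mot^{\p}_{\cE}$ is generated under colimits by colimits of sequences with trace-class transition maps. The unit is compact by Proposition \ref{prop:unit}, and \ref{R1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro_absolute}]
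Rigidity is the case $\cE=\one$ of Theorem \ref{th:rigidity}. The functors $(-)^{\flat}$ and $\Hyp$ preserve filtered colimits and the relevant exact sequences. So they induce a continuous functor $\Mot^{\p}\to\Mot^{\loc}$ and its continuous right adjoint. The right adjoint is conservative, because the identity is a retract of $\Hyp(-)^{\flat}.$ If $\Mot^{\p}$ were compactly generated, the images of compact generators would be compact generators of $\Mot^{\loc}.$ But $\Mot^{\loc}$ is not compactly generated \cite{Ram26}.
\end{proof}

\section{Morphisms in the categories of Poincar\'e motives}\label{sec:morphisms}

By Proposition \ref{prop:resolution}, morphisms out of an arbitrary $\cU(\cA)$ are determined by morphisms out of nuclear modules. For these there is a formula, parallel to the one in \cite{E}.

\begin{theo}\label{th:morphisms}
Let $\cB=\varinjlim_{i\in I}\cP_i$ be a nuclear module, with $I$ directed and all $\cP_i$ compact. For every $\cC\in\Cat^{\p}_{\cE}$ we have
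\begin{equation*}
\varprojlim_i\cU(\cP_i^{\vee}\otimes\cC)\xto{\sim}\varprojlim_i\cU(\un{\Fun}(\cP_i,\cC))\xto{\sim}\un{\Hom}(\cU(\cB),\cU(\cC)).
\end{equation*}
In particular,
\begin{equation*}
\Hom(\cU(\cB),\cU(\cC))\cong\varprojlim_i\KGW(\un{\Fun}(\cP_i,\cC)).
\end{equation*}
\end{theo}

\begin{proof}
Consider the maps of inverse systems
\begin{equation*}
\cU(\cP_i^{\vee}\otimes\cC)\xto{u_i}\cU(\un{\Fun}(\cP_i,\cC))\xto{v_i}\un{\Hom}(\cU(\cP_i),\cU(\cC)).
\end{equation*}
The limit of the last system is $\un{\Hom}(\cU(\cB),\cU(\cC)).$ Given $i,$ Proposition \ref{prop:trace_class} provides $j\geq i$ and a witness $w:\cE\to\cP_i^{\vee}\otimes\cP_j$ for the transition morphism. Define
\begin{multline*}
s:\un{\Hom}(\cU(\cP_j),\cU(\cC))\xto{\cU(w)\otimes\id}\cU(\cP_i^{\vee})\otimes\cU(\cP_j)\otimes\un{\Hom}(\cU(\cP_j),\cU(\cC))\\
\to\cU(\cP_i^{\vee}\otimes\cC),
\end{multline*}
where the second arrow is the evaluation. By the definition of a witness, the compositions $sv_ju_j,$ $u_isv_j$ and $v_iu_is$ are homotopic to the transition maps of the three systems. Hence the cones of $(u_i)$ and $(v_i)$ are pro-zero, and all three limits agree. The last formula follows by Proposition \ref{prop:unit}.
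\end{proof}

\begin{cor}\label{cor:products}
The functor $\cU:\Cat^{\p}_{\cE}\to\Mot^{\p}_{\cE}$ commutes with small products.
\end{cor}

\begin{proof}
We first recall why $\KGW$ commutes with products; no novelty is claimed for this step. The functors $\KK$ and $K$ commute with products \cite{KW}, and hence so do their homotopy fixed points. Homotopy orbits by $C_2$ commute with products of connective spectra. The $L$-groups are groups of Poincar\'e objects modulo metabolic ones, so they commute with products as well. Now apply \ref{G3}.

Let $(\cC_s)$ be a family of modules, and let $\cB=\varinjlim\cP_i$ be nuclear. By Theorem \ref{th:morphisms},
\begin{multline*}
\Hom\Bigl(\cU(\cB),\cU\bigl(\prod_s\cC_s\bigr)\Bigr)\cong\varprojlim_i\KGW\Bigl(\prod_s\un{\Fun}(\cP_i,\cC_s)\Bigr)\\
\cong\prod_s\Hom(\cU(\cB),\cU(\cC_s)).
\end{multline*}
The objects $\cU(\cB)$ generate $\Mot^{\p}_{\cE}$ by Theorem \ref{th:rigidity}, and the assertion follows.
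\end{proof}

\section{Bordism-invariant motives}\label{sec:bordism}

Let $\cH=\Hyp(\cE^{\flat}),$ a commutative algebra in $\Cat^{\p}_{\cE}.$ For every module $\cA$ the natural morphism $\cH\otimes\cA\to\Hyp(\cA^{\flat})$ is an equivalence: it is one on underlying categories, and both linear parts vanish. The same argument identifies $\cH$ with the free $\cE$-module on $\Hyp(\Sp^{\omega}).$ So $\cH$ is dualizable by the proof of Proposition \ref{prop:generators}.

Every hyperbolic module $\Hyp(M)$ is an $\cH$-module, hence a retract of $\cH\otimes\Hyp(M).$ Therefore the motives of hyperbolic modules generate the same localizing subcategory as the objects $\cU(\cH)\otimes X.$ Denote by $\Mot^{\bord}_{\cE}$ the quotient of $\Mot^{\p}_{\cE}$ by this ideal. It receives the universal bordism-invariant finitary localizing invariant.

\begin{theo}\label{th:bordism}
The category $\Mot^{\bord}_{\cE}$ is a smashing localization of $\Mot^{\p}_{\cE}.$ It is rigid, and its unit corepresents $\KL.$
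\end{theo}

\begin{proof}
The object $c=\cU(\cH)$ is dualizable. The right orthogonal of the ideal generated by $c$ consists of the objects $X$ with $c^{\vee}\otimes X=0,$ or equivalently $c\otimes X=0.$ These objects form a localizing ideal. Hence the localization is smashing: it is the tensor product with an idempotent commutative algebra $R,$ and $c\otimes R=0.$

The unit $R$ of $\Mot^{\bord}_{\cE}$ is compact, and the quotient functor is symmetric monoidal. So Theorem \ref{th:rigidity} and \ref{R1} imply that $\Mot^{\bord}_{\cE}$ is rigid.

Since $\cH^{\flat}\simeq\cE^{\flat}\times\cE^{\flat},$ we have $\KK(c\otimes X)\cong\KK(X)\oplus\KK(X)$ for every motive $X.$ Thus $\KK,$ and with it $\KK_{hC_2},$ vanishes on $R$-modules. By Proposition \ref{prop:unit} and \ref{G2} we obtain
\begin{equation*}
\Hom_{\Mot^{\bord}_{\cE}}(R,R\otimes X)\cong\KGW(R\otimes X)\cong\KL(R\otimes X)\cong\KL(X).
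\end{equation*}
The last isomorphism holds because $\KL$ vanishes on the ideal generated by $c.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Finitary localizing invariants with values in $\Sp$ are the same as continuous functors $\Mot^{\p}_{\cE}\to\Sp.$ The bordism-invariant ones are the continuous functors on $\Mot^{\bord}_{\cE}.$ So part (i) follows from \ref{R2}, Proposition \ref{prop:unit} and Theorems \ref{th:rigidity} and \ref{th:bordism}.

For (ii), let $X$ be the cone of $\cU(f).$ Under the first hypothesis, the continuous functor $\KGW(X\otimes-)$ vanishes on all generators $\cU(\cC).$ Hence $X=0$ by \ref{R2}. Under the second hypothesis, the same argument in $\Mot^{\bord}_{\cE}$ gives $R\otimes X=0.$ In both cases the claim follows from the universal property.
\end{proof}

\end{document}
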